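\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\K{\mathcal{K}}
\def\half{\frac{1}{2}}
\def\Tr{\mathrm{Tr}\,}
\def\tr{\mathrm{tr}\,}
\def\Ent{\mathrm{Ent}}
\def\av#1{\left\langle #1\right\rangle}

\title{Kinetic Term and Uniform Order in Matrix Models\\ of Fuzzy Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\Phi^4$ theory on the fuzzy sphere without truncating its kinetic term. We compute the kinetic term effective action to second order around the semicircle distribution and to all orders in the second moment, and we find its limit at large eigenvalues. We then prove that the uniform order phase, and with it the triple point, is absent at large $N$ for every mass and every positive quartic coupling. This holds both in the planar scaling of the multitrace models and in the scaling used in numerical simulations.
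\end{abstract}

\section{Introduction}

A field on a noncommutative space feels the noncommutativity even at long distances. Its most energetic modes are extended objects, and their loops generate long range interactions. This UV/IR-mixing \cite{uvir,cms} changes the phase structure. Besides the disorder and uniform order phases of the commutative $\Phi^4$ theory there is a non-uniform order phase, in which the field takes values in both wells of the potential \cite{gs}. The accepted picture for the fuzzy sphere is that all three phases survive the large $N$ limit and meet at a triple point.

The analytical support for this picture comes from matrix models. When the field is diagonalized, the kinetic term leaves an angular integral which has to be approximated. \v Subjakov\'a and Tekel \cite{source} reviewed the approximations and proposed two new ones, based on functions of higher moments and on a two body interaction. Later work extended the approximate models and found a triple point in them \cite{st20,st22,gmt}.

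In this paper we work with the complete model. Our main result is that the accepted picture fails at large $N$: the order parameter of the uniform phase vanishes for all masses and all positive couplings, see (\ref{main}) and (\ref{sim}). We also replace the trial functions of \cite{source} by the exact quadratic part of the effective action (\ref{quad}), and show that its two body interaction is the double-trace part to all orders. At large eigenvalues we determine the effective action for a distribution of arbitrary shape (\ref{large}).

We first fix the model and its two large $N$ scalings, and collect a few exact properties. We then turn to the effective action, and after it to the uniform order phase. We finish with the questions that remain open.

\section{Fuzzy field theory}

Let $L_i$ generate the $N$ dimensional irreducible representation of $SU(2)$ and put $X_i=L_i/N$. These are the coordinates of a fuzzy sphere \cite{madore} whose radius tends to $1/2$. The field is a hermitian $N\times N$ matrix $M$ with the probability distribution $P\propto e^{-N^2S(M)}dM$, where
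\begin{equation}\label{action}
S(M)=\tr\Big(\half M\K M+\half rM^2+gM^4\Big)\ ,\qquad \K M=\sum_i[X_i,[X_i,M]]\ ,
\end{equation}
and $\tr=\frac1N\Tr$. The eigenvalues of $\K$ are $k_l=l(l+1)/N^2$ with $0\le l<N$ and multiplicity $2l+1$. At large $N$ they fill $[0,1]$ uniformly. We write
\begin{equation}
c_n=\tr M^n\ ,\qquad t_n=\tr(M-c_1)^n\ .
\end{equation}
Uniform order means that $|c_1|$ remains comparable to the size of the field as $N\to\infty$.

Two limits appear in the literature. The matrix model calculations keep $r$ and $g$ fixed \cite{poly}, and we call this the planar scaling. The second moment approximation puts the triple point at $(r,g)\approx(-0.35,0.0049)$ \cite{tekel,st20}. The simulations \cite{martin,gmo,ko} use the weight $\exp[-\Tr(\Phi[L_i,[L_i,\Phi]]+b\Phi^2+c\Phi^4)]$ with $\tilde b=bN^{-3/2}$ and $\tilde c=cN^{-2}$ fixed. In our variables this is
\begin{equation}\label{simscale}
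M=\sqrt{2N}\,\Phi\ ,\qquad r=\frac{\tilde b}{\sqrt N}\ ,\qquad g=\frac{\tilde c}{4N}\ .
\end{equation}
Kov\'a\v cik and O'Connor \cite{ko} extrapolate the triple point to $\tilde b=-0.054(3)$, $\tilde c=0.020(1)$. They raise the possibility that it lies at the origin, but find this disfavoured by their data.

There have been indications in the other direction. The Hartree analysis of \cite{gs} finds that stripes replace uniform order at large noncommutativity. Simulations with an extra commutative direction find that the non-uniform phase takes over at large $N$ \cite{medina}. We are not aware of an earlier proof for (\ref{action}).

\section{Matrix models of fuzzy field theory}

Below, $C$ and the constants in $O(\cdot)$ are independent of $N$ but may depend on the fixed couplings. The Hilbert--Schmidt norm is $\|\cdot\|$.

\subsection{Exact identities}

The gradient of $N^2S$ is $N\Xi$, with $\Xi=\K M+rM+4gM^3$. Integration by parts against the vector fields $M$, $\Xi$ and $(\tr\Xi)\mathbf 1$ gives
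\begin{align}
\av{\tr M\K M}+r\av{c_2}+4g\av{c_4}&=1\ ,\label{id1}\\
\av{\tr\Xi^2}&=\frac{N^2-1}{2N^2}+r+4g\av{2c_2+c_1^2}\ ,\label{id2}\\
N^2\av{(rc_1+4gc_3)^2}&=r+12g\av{c_2}\ .\label{id3}
\end{align}
Since $\K\ge0$, the first identity implies
\begin{equation}\label{mom}
\av{c_2}\le\av{c_4}^{1/2}\le\frac{|r|}{4g}+\frac1{2\sqrt g}\ .
\end{equation}

\subsection{Commuting coordinates}\label{comm}

In the standard basis $X_3$ is diagonal with entries $(a-\frac{N+1}2)/N$, and
\begin{equation}
X_1+iX_2=\sum_a x_a|a+1\rangle\langle a|\ ,\qquad x_a=\frac{\sqrt{a(N-a)}}N\ .
\end{equation}
Take an even $p=\sqrt N+O(1)$ and cut the basis into blocks of length $p$. On the block starting at $a$, let $Y_3=a/N-1/2$ and let $Y_1+iY_2$ be $x_a$ times the cyclic shift. Then move each eigenvalue $e^{2\pi ik/p}$ of the shift with odd $k$ to its neighbour $e^{2\pi i(k-1)/p}$. On the fewer than $p$ leftover indices set $Y=(0,0,1/2)$.

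The matrices $Y_i$ commute. Their joint eigenvalues $y_a$ lie on the sphere $|y|=1/2$ and become uniformly distributed on it. They come in equal pairs, except for one when $N$ is odd.

We have $|x_a-x_b|^2\le|a-b|/N$, and the cyclic closure changes only two entries per block. Hence $\tr(X_i-Y_i)^2=O(N^{-1/2})$. Let $\K_Y$ be the kinetic operator built from $Y_i$. In $\tr M\K M=2\sum_i\tr(X_i^2M^2-X_iMX_iM)$ we replace one $X_i$ at a time and use H\"older's inequality. This gives
\begin{equation}\label{XY}
\big|\tr M\K M-\tr M\K_YM\big|\le CN^{-1/4}c_4^{1/2}\ .
\end{equation}

\section{Kinetic term effective action}

With $M=U\Lambda U^\dagger$ and the normalized Haar measure, the effective action is defined by
\begin{equation}
e^{-N^2S_{eff}(\Lambda)}=\int dU\,e^{-\half N^2\,\tr M\K M}\ .
\end{equation}
It does not change when a multiple of the identity is added to $\Lambda$. Its perturbative expansion \cite{os} is known up to the fourth order \cite{saemann},
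\begin{equation}\label{pert}
S_{eff}=\half\Big(\frac{t_2}2-\frac{t_2^2}{24}+\frac{t_2^4}{2880}\Big)-\frac{t_3^2}{432}-\frac{(t_4-2t_2^2)^2}{3456}+\ldots\ .
\end{equation}
The free theory has a semicircle distribution \cite{stein05,npt}. From this Polychronakos \cite{poly} obtained
\begin{equation}
S_{eff}=\half F(t_2)+\mathcal R\ ,\qquad F(t)=\log\frac t{1-e^{-t}}\ ,
\end{equation}
with a remainder $\mathcal R$ which vanishes to second order on semicircles. The second moment approximation drops $\mathcal R$. In \cite{source} it was modelled by trial functions $F_3(t_3)+F_4(t_4-2t_2^2)$, and in \cite{st22} a logarithm of the fourth moment was added by hand.

\subsection{Beyond the second moment}

Let $T_n$ be the Chebyshev polynomials and $Q_l$ the Legendre functions of the second kind. Define
\begin{equation}
a_n=\tr 2T_n\Big(\frac{M-c_1}{2\sqrt{t_2}}\Big)\ ,\qquad
\tau_n(t)=\sum_{l\ge0}(2l+1)\,q_l^n\ ,\qquad q_l=\frac2t\,Q_l\Big(\coth\frac t2\Big)\ .
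\end{equation}
The $a_n$ with $n\ge3$ vanish on a semicircle. We show that at large $N$
\begin{equation}\label{quad}
\mathcal R=-\sum_{n\ge3}\frac1{2n}\Big(1-\frac1{\tau_n(t_2)}\Big)a_n^2+O(a^3)\ .
\end{equation}
This is an identity of formal power series, valid to all orders in the kinetic term. The series exists because each Taylor coefficient of $N^{-2}\log\int dU\,e^{zN^2\tr M\K M}$ has a large $N$ limit when the moments converge \cite{collins}. The idea is to match the fluctuations of the free theory, in the way that \cite{poly} matches its mean.

Take $g=0$ and expand in $1/r$. The operator $\K$ is a polynomial in left and right multiplications by $X_i$. Each face of a ribbon graph therefore produces the trace of a word in the $X_i$, which tends to an average over the sphere. So at large $N$ each face carries a point of the sphere, and an edge between faces $x$ and $y$ has the weight
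\begin{equation}
G(x,y)=\frac1{r+|x-y|^2}=2\sum_l(2l+1)\,Q_l(1+2r)\,P_l(\cos\vartheta_{xy})\ .
\end{equation}
These are the string mode rules of \cite{stein16,stt}, and the last expression is Heine's formula. With the normalized measure on the sphere, $\int dy\,G(x,y)=\log(1+1/r)\equiv t$. Thus $1+2r=\coth(t/2)$, and the integral operator $G$ has the eigenvalues $tq_l$.

Integrating over a face bounded by a single edge removes the edge and gives a factor $t$. Planar graphs with one vertex thus give the semicircle of variance $t$. Now take a planar graph with two vertices of degrees $p$ and $p'$, joined by $n\ge1$ edges. All other edges can be removed, and what remains is $\Tr G^n=t^n\tau_n$. The number of such graphs is $n\binom p{(p-n)/2}\binom{p'}{(p'-n)/2}$. Moreover,
\[
x^p=\sum_{n\ge1}\binom p{(p-n)/2}\,2T_n(x/2)+\text{const}\ .
\]
It follows that the variables $b_n=\tr2T_n(M/2\sqrt t)+\delta_{n2}$, $n\ge1$, satisfy
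\begin{equation}\label{cov}
\av{b_n}\to0\ ,\qquad N^2\av{b_nb_m}_c\to n\,\tau_n\,\delta_{nm}\ .
\end{equation}
The same diagonalization is known for random band matrices \cite{az}.

On the other hand, the eigenvalues of the free theory are distributed as in the Gaussian one matrix model of variance $t$, reweighted by $e^{-N^2\Omega}$ with
\[
\Omega=S_{eff}+\half\Big(r-\frac1t\Big)c_2\ .
\]
This is a power series in $t$ without a constant term, with coefficients polynomial in the $b_n$. The $k$-th Gaussian cumulant of the $b_n$ is $O(N^{2-2k})$, so only trees of cumulants survive in the expansion of $e^{-N^2\Omega}$. The trees sum to the stationary point of $\Gamma+\Omega$, where $\Gamma=\sum_nb_n^2/2n+O(b^3)$ is the Legendre transform of the planar Gaussian free energy. The covariance is the inverse Hessian at this point. Comparison with (\ref{cov}) gives
\begin{equation}
\Omega=\text{const}+\sum_{n\ge1}\frac1{2n}\Big(\frac1{\tau_n}-1\Big)b_n^2+O(b^3)\ .
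\end{equation}
Stationarity along semicircles gives $F'(t)=1/t-r$, as in \cite{poly}. On $b_1=b_2=0$ we have $c_1=0$, $t_2=t$ and $b_n=a_n$ for $n\ge3$. This proves (\ref{quad}).

For small $t$ we have $q_0=1$, $q_1=\coth\frac t2-\frac2t=\frac t6-\frac{t^3}{360}+\ldots$ and $q_l=O(t^l)$. The quadratic part of $\mathcal R$ is therefore
\begin{equation}
-\frac{t_3^2}{432}\Big(1-\frac{t_2^2}{20}+\ldots\Big)-\frac{(t_4-2t_2^2)^2}{3456}\Big(1-\frac{t_2^2}{15}+\ldots\Big)-\frac{(t_5-5t_2t_3)^2}{25920}\big(1+\ldots\big)-\ldots\ .
\end{equation}
The first two leading coefficients agree with (\ref{pert}), which was not used in the derivation. Their dependence on $t_2$ shows that no choice of $F_3$ and $F_4$ can be exact.

\subsection{Two body interaction}

For $n\ge3$ the quantity $t_2^{n/2}a_n$ equals $c_n$ plus products of at least two traces. The terms $O(a^3)$ thus contain at least three traces. Since $\tau_n=1+3(t/6)^n+\ldots$, the coefficient of $c_n^2$ in (\ref{quad}) is $-3/(2n6^n)$. Also $\half F=\frac14c_2-\frac14c_1^2-\frac1{48}c_2^2+\ldots$ follows the same rule for $n=1,2$. Summing over $n$,
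\begin{equation}
S_{eff}=\frac14c_2+\frac3{2N^2}\sum_{i,j}\log\Big(1-\frac{\lambda_i\lambda_j}6\Big)+\text{terms with three or more traces}\ .
\end{equation}
This interaction was fitted to four coefficients in \cite{source}. We see that it is the complete double-trace part.

\subsection{Large eigenvalues}

Let the matrices $\Lambda$ be uniformly bounded, with eigenvalue distributions converging to $\rho$. Assume that $\Sigma=\iint\log|x-y|\,d\rho(x)d\rho(y)$ is finite. We show that
\begin{align}
\liminf_{N\to\infty}S_{eff}(\Lambda)&\ge\Sigma+\frac14-\half\log(1-e^{-t_2})\ ,\label{lower}\\
S_{eff}(s\Lambda)&=\log s+\Sigma+\frac14+o(1)\ .\label{large}
\end{align}
In the second line $N\to\infty$ is taken first, as an upper or a lower limit, and then $s\to\infty$. For a semicircle $\Sigma=\half\log t_2-\frac14$, and the right hand side of (\ref{lower}) is $\half F(t_2)$.

To prove (\ref{lower}), set $c_1=0$. Dividing the free partition function by the Gaussian one gives
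\begin{equation}
\det(\K+r)^{-1/2}=e^{\frac34N^2+o(N^2)}\int d\lambda'\prod_{i<j}(\lambda_i'-\lambda_j')^2\,e^{-N^2(S_{eff}(\Lambda')+\half r\,\tr\Lambda'^2)}\ .
\end{equation}
Order the eigenvalues of $\Lambda$ and restrict the integral to $\lambda_i'\in\lambda_i+\frac\eta N[2i,2i+1]$. This box has volume $e^{-o(N^2)}$. In it $S_{eff}$ and $c_2$ change by $O(\eta)$, because $0\le\K\le1$. Also $|\lambda_i'-\lambda_j'|\ge|\lambda_i-\lambda_j|+\eta|i-j|/N$, so by Fatou's lemma the product is at least $e^{N^2(\Sigma-o(1))}$. Letting $N\to\infty$ and then $\eta\to0$,
\[
\liminf S_{eff}\ge\Sigma+\frac34-\half rt_2+\half\int_0^1\log(k+r)\,dk\ .
\]
The choice $r=1/(e^{t_2}-1)$ gives (\ref{lower}), and with it the lower bound in (\ref{large}).

For the upper bound we use (\ref{XY}) to replace $\K$ by $\K_Y$, and take $\Lambda$ diagonal together with the $Y_i$. Put $U=e^{iH}$, with $h_a$ the eigenvalues of $H$. Near the identity
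\[
dU=\frac{dH}{\mathrm{Vol}\,U(N)}\prod_{a<b}\frac{\sin^2\frac{h_a-h_b}2}{\big(\frac{h_a-h_b}2\big)^2}\ ,\qquad \mathrm{Vol}\,U(N)=\Big(\frac{2\pi}N\Big)^{N^2/2}e^{\frac34N^2+o(N^2)}\ .
\]
Fix $\delta>0$ and keep only $\|H\|_{op}\le6/(s\delta)$. There the product is $e^{-N^2O_\delta(s^{-2})}$, and $M=s\Lambda+is[H,\Lambda]+O_\delta(1/s)$ in operator norm. Since $\K_Y\Lambda=0$,
\[
\tr M\K_YM\le\frac1N\sum_{a,b}\omega_{ab}|H_{ab}|^2+O_\delta(1/s)\ ,\qquad \omega_{ab}=s^2\big(|y_a-y_b|^2+\delta\big)\big((\lambda_a-\lambda_b)^2+\delta\big)\ .
\]
Consider the Gaussian measure defined by this quadratic form. Adding an independent centered Gaussian matrix turns it into the one matrix ensemble of variance $(s\delta)^{-2}$. By Jensen's inequality $\av{\|H\|_{op}}\le3/(s\delta)$ for large $N$. Our restriction therefore retains at least half of the Gaussian integral, and
\[
S_{eff}(s\Lambda)\le\frac34+\frac1{2N^2}\sum_{a,b}\log\omega_{ab}+O_\delta(1/s)+o(1)\ .
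\]
The values $|y_a-y_b|^2$ become uniform on $[0,1]$, and $\int_0^1\log k\,dk=-1$. Taking $N\to\infty$, $s\to\infty$ and $\delta\to0$ in turn proves (\ref{large}).

At large eigenvalues the kinetic term is thus a logarithmic two body attraction which cancels the Vandermonde repulsion. At fixed $t_2$ the semicircle has the largest $\Sigma$, and a distribution with two narrow peaks has a much smaller one. The second moment approximation assigns the semicircle value to both. This suggests that it is biased against the non-uniform phase.

\section{Uniform order phase}

We now prove the main result. For every fixed real $r$ and $g>0$,
\begin{equation}\label{main}
\av{|c_1|}+\av{|c_3|}\le CN^{-1/24}\ .
\end{equation}
We first obtain an exact inequality for a nearby model and then carry it over to the fuzzy sphere. The scaling (\ref{simscale}) needs a separate argument, which is given in section \ref{simsec}.

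\subsection{Reflection positivity}

We use reflection positivity and Gaussian domination, which were developed for lattice spin systems in \cite{fss,fils}. Here the reflection exchanges two blocks of the matrix and reverses the sign of the field. Kernels related to the determinant below are discussed in \cite{sra}.

Consider $2n\times2n$ matrices with the weight $\exp[-N\Tr(\half M\K_YM+\half rM^2+gM^4)]$, where $Y_i=\hat Y_i\oplus\hat Y_i$ and the $\hat Y_i$ are hermitian. We call this the doubled model. Write
\begin{equation}
M=\begin{pmatrix}A&B\\B^\dagger&-A'\end{pmatrix}\ ,\qquad
\Tr M^4=\Tr(A^2+BB^\dagger)^2+\Tr(A'^2+B^\dagger B)^2+2\|AB-BA'\|^2\ .
\end{equation}
The weight then equals $f(A,BB^\dagger)f(A',B^\dagger B)e^{-\mathcal Q}$, with
\begin{align*}
\log f(A,H)&=\half\Tr H-\frac N2\sum_i\|[\hat Y_i,A]\|^2-N\Tr\Big(\frac r2(A^2+H)+g(A^2+H)^2\Big)\ ,\\
\mathcal Q&=\|B\|^2+\sum_{k=0}^3\|\beta_kB-B\beta_k'\|^2\ .
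\end{align*}
Here $\beta_0=\sqrt{2gN}A$, $\beta_0'=\sqrt{2gN}A'$ and $\beta_i=\beta_i'=\sqrt N\hat Y_i$. We claim that the form
\begin{equation}
(f_1,f_2)=\int dA\,dA'\,dB\ f_1(A,BB^\dagger)\,\overline{f_2(A',B^\dagger B)}\,e^{-\mathcal Q}
\end{equation}
is positive semidefinite.

Let $f_1$ be smooth with compact support, and write $f_1(A,H)=\int d\sigma\,\tilde f(A,\sigma)e^{-i\Tr\sigma H}$ with $\sigma$ hermitian. The integral over $B$ is Gaussian and gives
\begin{equation}\label{detk}
(f_1,f_1)=\pi^{n^2}\int dA\,d\sigma\,dA'\,d\sigma'\ \frac{\tilde f(A,\sigma)\overline{\tilde f(A',\sigma')}}{\det(1+\mathcal L)}\ .
\end{equation}
The operator $\mathcal L$ acts on $n\times n$ matrices by
\[
\mathcal LB=\alpha B+B\alpha'^\dagger-2\sum_k\beta_kB\beta_k'\ ,\qquad \alpha=\sum_k\beta_k^2+i\sigma\ ,\qquad \alpha'=\sum_k\beta_k'^2+i\sigma'\ .
\]
Its hermitian part is nonnegative. Hence $|\det(1+\mathcal L)|\ge1$, and
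\begin{equation}\label{frul}
\frac1{\det(1+\mathcal L)}=\lim_{\varepsilon\to0}\exp\int_\varepsilon^\infty\frac{ds}s\,e^{-s}\big(\Tr e^{-s\mathcal L}-n^2\big)\ .
\end{equation}
Now $e^{-s\mathcal L}$ is the limit of the $p$-th power of the map
\[
B\mapsto\Big(1-\frac{s\alpha}p\Big)B\Big(1-\frac{s\alpha'}p\Big)^\dagger+\frac{2s}p\sum_k\beta_kB\beta_k'\ .
\]
This power is a sum of maps $B\mapsto wBw'^\dagger$, where $w$ and $w'$ are the same function of $(A,\sigma)$ and of $(A',\sigma')$ respectively. Such a map has the trace $\Tr w\,\overline{\Tr w'}$. So $\Tr e^{-s\mathcal L}$ is a positive semidefinite kernel in $(A,\sigma)$ and $(A',\sigma')$. Sums, products and limits of such kernels are again of this type, so the same holds for (\ref{frul}). By (\ref{detk}), $(f_1,f_1)\ge0$. The Cauchy--Schwarz inequality follows. It extends to nonnegative continuous functions by uniform approximation on compact sets and monotone convergence.

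Let $h$ be a continuous real function on $[0,\infty)$ and put $f_h(A,H)=f(A+h(H),H)$. Since $h(BB^\dagger)B=Bh(B^\dagger B)$, shifting $A$ by $h(BB^\dagger)$ and $A'$ by $h(B^\dagger B)$ leaves $\mathcal Q$ unchanged. Thus $(f_h,f_h)=(f,f)$, and therefore $(f_h,f)\le(f,f)$. Undoing the shift of $A$ in $(f_h,f)$, this reads
\begin{equation}
\av{\exp\Big(4gN\,\mathrm{Re}\,\Tr B^\dagger h(AB-BA')-2gN\|hB\|^2\Big)}\le1\ ,\qquad h=h(BB^\dagger)\ .
\end{equation}
We choose $h(H)=\epsilon/(H+\delta)$ with $\delta>0$, and define
\begin{equation}
E=\frac\delta{BB^\dagger+\delta}\oplus\frac\delta{B^\dagger B+\delta}\ ,\qquad m=\frac1N\Tr M(1-E)\ ,\qquad u=\frac1N\Tr E\ .
\end{equation}
Then $\Tr B^\dagger h(AB-BA')=\epsilon Nm$ and $\|hB\|^2\le\epsilon^2Nu/2\delta$. Using both signs of $\epsilon$, we find that in the doubled model
\begin{equation}\label{dom}
\av{\exp\Big[gN^2\Big(4\epsilon|m|-\frac{\epsilon^2u}\delta\Big)\Big]}\le2\ .
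\end{equation}

\subsection{Planar scaling}

We return to the fuzzy sphere and work in the eigenbasis of the $Y_i$ of section \ref{comm}. Let $n=\lfloor N/2\rfloor$. Since the $y_a$ come in pairs, we can order the basis so that $Y_i=\hat Y_i\oplus\hat Y_i$ on the first $2n$ indices. Write $M=\hat M+\Delta$, where $\hat M$ is the corresponding $2n\times2n$ corner. We define $B$, $E$, $m$ and $u$ from $\hat M$.

For even $N$ we have $\Delta=0$. For odd $N$ we have $\Tr\Delta^4\le(\Tr\Delta^2)^2\le4(M^4)_{NN}$. Rotational invariance and Schur's lemma give $\av{M^4}=\av{c_4}\mathbf 1$, so $\av{\tr\Delta^4}\le C/N$ by (\ref{mom}).

Put $\eta=N^{-1/4}$, and let $S_Y$ be the action with $\K_Y$ in place of $\K$. From (\ref{XY}) and the inequalities of H\"older and Young,
\begin{equation}
|S(M)-S_Y(\hat M)|\le D\equiv C\eta\,(1+\tr\hat M^4)+C\eta^{-3}\,\tr\Delta^4\ ,\qquad \av D=O(\eta)\ .
\end{equation}
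Let $P'$ be the distribution with the action $S'=S_Y(\hat M)+D$. Under $P'$, the matrix $\hat M$ follows the doubled model with the coupling $g'=g+C\eta$. As $0\le S'-S\le2D$, the partition functions satisfy $Z'\le Z$. The relative entropy is therefore small,
\[
\Ent(P|P')=N^2\av{S'-S}+\log\frac{Z'}Z\le CN^2\eta\ .
\]
Apply the entropy inequality $\av{\psi}_P\le\Ent(P|P')+\log\av{e^\psi}_{P'}$ to the exponent in (\ref{dom}). On the fuzzy sphere this gives
\begin{equation}\label{transfer}
4\epsilon\av{|m|}\le\frac{\epsilon^2}\delta\av u+C\eta\ .
\end{equation}

It remains to bound $u$, which counts the small singular values of $B$. We integrate by parts against $\xi=(BB^\dagger+\delta)^{-1}B$, as is usual in estimates with the free Fisher information \cite{voic}. At fixed $B^\dagger$ we have $d\xi=\delta\,(BB^\dagger+\delta)^{-1}dB\,(B^\dagger B+\delta)^{-1}$. Hence
\[
\sum_{a,b}\frac{\partial\xi_{ab}}{\partial B_{ab}}=\frac{N^2u^2}{4\delta}\ ,\qquad \|\xi\|^2\le\frac{Nu}{2\delta}\ .
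\]
The derivatives $\partial(N^2S)/\partial B_{ab}$ are entries of $N\Xi$. By the Cauchy--Schwarz inequality,
\[
\frac{N^2\av{u^2}}{4\delta}\le N\Big(\frac{N\av u}{2\delta}\Big)^{1/2}\big(N\av{\tr\Xi^2}\big)^{1/2}\ .
\]
So $\av u^3\le8\delta\av{\tr\Xi^2}\le C\delta$, where we used (\ref{id2}) and (\ref{mom}).

Now take $\delta=\eta$ and $\epsilon=\eta^{5/6}$. Then (\ref{transfer}) gives $\av{|m|}\le C\eta^{1/6}$. Since $0\le E\le1$, we also have $|c_1-m|\le\sqrt{c_2u}+\sqrt{c_2/N}$, whose mean is $O(\eta^{1/6})$. This proves (\ref{main}) for $c_1$, and the bound on $c_3$ follows from (\ref{id3}).

An infinitesimal source does not restore the order. If we add $-Jc_1$ with $|J|\le1$ to the action, $\av{c_4}$ and $\av{\tr\Xi^2}$ remain bounded. The same proof with $\eta=N^{-1/4}+|J|$ gives $\av{|c_1|}\le C\eta^{1/6}$. The transitions to an asymmetric one-cut distribution found in \cite{tekel,st20,st22} are thus not present in the planar limit of the complete model.

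\subsection{Scaling of the numerical simulations}\label{simsec}

In the scaling (\ref{simscale}) the limiting eigenvalue distribution can be found exactly. For every real $\tilde b$ and $\tilde c>0$, the eigenvalue distribution of $N^{1/4}\Phi$ converges weakly, in probability, to
\begin{equation}\label{sim}
\half\big(\delta_{-a}+\delta_a\big)\ ,\qquad a^2=\frac{\max(-\tilde b,0)}{2\tilde c}\ .
\end{equation}
The two wells are equally filled whenever they exist. The proof compares two estimates of the potential energy: an upper bound from a striped trial state, and a lower bound which grows with $c_1^2$.

Let first $\tilde b<0$. Put $\mu=N^{-1/2}$, $t=\log(1/\mu)$ and $v^2=|r|/4g$, so that $v^2\asymp1/\mu$ and $gv^2\asymp\mu$. Up to a constant, the potential is $\mathcal V=g\,\tr(M^2-v^2)^2$. For random matrices we use the norms $\|A\|_p=\av{\tr|A|^p}^{1/p}$. The free theory with mass parameter $z$ is denoted by $\gamma_z$.

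\paragraph{Gaussian estimates.}
Let $W$ be a centered Gaussian matrix with variance $G(k_l)/N$ in each orthonormal mode of spin $l$. Then
\[
\av{W^2}=t_G\mathbf 1\ ,\qquad t_G=\frac1{N^2}\sum_l(2l+1)G(k_l)\ .
\]
The noncommutative Khintchine inequality \cite{buch} gives $\|W\|_p\le C_p\sqrt{t_G}$ for even $p$. For a fixed hermitian $\Psi$, the nonplanar contraction $\mathcal T_G(\Psi)=\av{\tr\Psi W\Psi W}$ is linear in $G$ and obeys $|\mathcal T_G(\Psi)|\le t_G\,\tr\Psi^2$.

For $G_\mu(k)=1/(k+\mu)$ we have $t_{G_\mu}=t+O(1)$, and
\begin{equation}\label{nonpl}
\mathcal T_{G_\mu}(\Psi)\ge t_{G_\mu}(\tr\Psi)^2\ .
\end{equation}
To see this, write $\K M=2\sum_i(X_i^2M-X_iMX_i)$, where $\sum_iX_i^2$ is a constant. The geometric series gives $(\K+\mu)^{-1}M=\sum_w\kappa_wX_wMX_w^\dagger$, a sum over words in the $X_i$ with $\kappa_w>0$. Consequently $\mathcal T_{G_\mu}(\Psi)=\sum_w\kappa_w|\tr X_w\Psi|^2\ge0$. Applied to $\Psi-\tr\Psi$, this is (\ref{nonpl}).

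\paragraph{Upper bound.}
We have $P\propto e^{-N^2(\mathcal V-gc_2/2)}\gamma_g$, and $g\av{c_2}=O(\mu)$ by (\ref{mom}). The Gibbs variational principle gives, for any trial distribution $Q$,
\begin{equation}\label{gibbs}
\av{\mathcal V}+N^{-2}\Ent(P|\gamma_g)\le\av{\mathcal V}_Q+N^{-2}\Ent(Q|\gamma_g)+O(\mu)\ .
\end{equation}
Let $Q$ be the distribution of $\phi+W$, with $W$ drawn from $\gamma_\mu$ and $\phi$ diagonal in the standard basis. To build $\phi$, cut the indices into intervals of length $\asymp N^{3/4}$. On each interval $\phi_a=\pm v$, except that it falls linearly to zero over $\asymp N^{1/4}$ indices at both ends. Then
\[
\tr\phi\K\phi=\frac1N\sum_ax_a^2(\phi_{a+1}-\phi_a)^2=O(\mu)\ ,\qquad \tr(\phi^2-v^2)^2=O(v^4\mu)=O(v^2)\ .
\]
With $\varrho_l=(k_l+g)/(k_l+\mu)$, the Gaussian relative entropy is
\[
N^{-2}\Ent(Q|\gamma_g)=\half\tr\phi(\K+g)\phi+\frac1{2N^2}\sum_l(2l+1)(\varrho_l-1-\log\varrho_l)=O(\mu)\ .
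\]
Here the summand is $O(\mu^2/k_l^2)$ for $k_l\ge\mu$, and at most $\log(2\mu/(k_l+g))$ otherwise.

Next, average $\mathcal T_{G_\mu}(\phi)=\frac1N\sum_{a,b}\phi_a\phi_b\av{|W_{ab}|^2}$ over independent signs of the intervals. Only $O(N^{3/4})$ diagonals of $W$ contribute, and each contains at most one mode of each spin. The average is therefore at most
\[
Cv^2N^{3/4}\sum_l\frac1{l(l+1)+\mu N^2}=O(v^2)\ .
\]
We fix signs which obey this bound. Separating even and odd powers of $W$,
\[
\av{\mathcal V}_Q=g\|\phi^2-v^2+W^2\|_2^2+2g\,t_{G_\mu}\tr\phi^2+2g\,\mathcal T_{G_\mu}(\phi)\le2gv^2t+O(\mu)\ .
\]
Both terms on the left of (\ref{gibbs}) are nonnegative, so
\begin{equation}\label{up}
\|M^2-v^2\|_2^2\le2v^2t+O(v^2)\ ,\qquad \Ent(P|\gamma_g)=O(N^2\mu t)\ .
\end{equation}

\paragraph{Lower bound.}
Split $M=M_<+M_>$ into the modes with $k_l<\mu t^2$ and the rest. We use the entropy bound to write $M_>$ as a free field plus a small remainder, in the spirit of \cite{bg}.

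Talagrand's inequality \cite{tal} concerns a Gaussian measure $\gamma$ whose inverse covariance is at least $\kappa$. It states that any measure $\nu$ can be coupled to $\gamma$ with mean square distance at most $2\,\Ent(\nu|\gamma)/\kappa$. We apply it to $M_>$ conditionally on $M_<$, with $\kappa=N\mu t^2$. By the chain rule for the entropy and (\ref{up}),
\begin{equation}
M_>=W+R\ ,\qquad \|R\|_2^2=O(1/t)\ .
\end{equation}
Here $W$ is Gaussian and independent of $M_<$. Its propagator $G_>$ equals $1/(k+g)$ for $k\ge\mu t^2$ and zero otherwise. Note that $t_{|G_>-G_\mu|}=O(\log t)$.

Let $\Psi=v\,\mathrm{sign}\,M_<$, with $\mathrm{sign}\,0=1$, and put $\Delta=M-\Psi$. Among hermitian matrices with square $v^2$, the matrix $\Psi$ is closest to $M_<$. Using $||x|-v|\le|x^2-v^2|/v$, (\ref{up}) and (\ref{mom}), we get
\begin{equation}\label{close}
\|\Delta\|_2\le2\|M_>\|_2+\|M-v\,\mathrm{sign}\,M\|_2=O(\sqrt t)\ ,\qquad \|\Delta\|_4=O(v)\ .
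\end{equation}
We test $M^2-v^2$ against the anticommutator $\Theta=\{\Psi,W\}$. It satisfies $\|\Theta\|_6=O(v\sqrt t)$ and, by (\ref{nonpl}),
\begin{equation}\label{theta}
\|\Theta\|_2^2=2v^2t_{G_>}+2\av{\mathcal T_{G_>}(\Psi)}\ge2t\big(v^2+\av{(\tr\Psi)^2}\big)-O(v^2\log t)\ .
\end{equation}
Since $\Psi^2=v^2$, we have
\[
M^2-v^2=\Theta+\{\Psi,M_<-\Psi\}+\{\Psi,R\}+\Delta^2\ .
\]
The second term is orthogonal to $\Theta$ in the mean, because $W$ is centered and independent of $M_<$. The overlap of the third term with $\Theta$ is at most $2v\|R\|_2\|\Theta\|_2=O(v^2)$. By H\"older's inequality, the overlap of the fourth is at most
\[
\|\Theta\|_6\|\Delta\|_{12/5}^2\le\|\Theta\|_6\|\Delta\|_2^{4/3}\|\Delta\|_4^{2/3}=O(v^{5/3}t^{7/6})=O(v^2)\ .
\]
Therefore
\[
\|M^2-v^2\|_2^2\ge2\av{\tr\Theta(M^2-v^2)}-\|\Theta\|_2^2\ge\|\Theta\|_2^2-O(v^2)\ .
\]
Comparing with (\ref{up}) and (\ref{theta}), the terms $2v^2t$ cancel and leave $\av{(\tr\Psi)^2}=O(v^2\log t/t)$. Together with (\ref{close}) this gives
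\begin{equation}
\frac{\av{c_1^2}}{v^2}=O\Big(\frac{\log\log N}{\log N}\Big)\ .
\end{equation}
The eigenvalues of $\Psi/v$ are $\pm1$, in asymptotically equal numbers, and $\|M-\Psi\|_2/v\to0$. The Hoffman--Wielandt inequality now gives (\ref{sim}), since $N^{1/4}\Phi=N^{-1/4}M/\sqrt2$.

For $\tilde b\ge0$ we use (\ref{gibbs}) with $\mathcal V=\half rc_2+gc_4$ and $\phi=0$. This gives $g\av{c_4}=O(\mu t)$, so $\av{c_4}=o(N)$ and (\ref{sim}) holds with $a=0$.

The large $N$ phase diagram in the variables $(\tilde b,\tilde c)$ thus has no uniform order and no triple point at $\tilde c>0$. Our bounds decay far too slowly to constrain the sizes $N\le127$ used in \cite{ko}. They contradict the extrapolation made there, and not the data.

\section{Conclusions}

The uniform order phase of the $\Phi^4$ theory on the fuzzy sphere does not survive either of the two standard large $N$ limits. Several questions remain open.

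Uniform order does exist at fixed $N$ when $r\to-\infty$, where the measure concentrates near $\pm v\mathbf 1$. We have not determined how this region recedes as $N$ grows. Finding the scaling in which the triple point stays finite would make a direct comparison with simulations possible.

In the planar scaling we have shown that $c_1$ and $c_3$ vanish, but not that all odd moments do. Nor have we located the transition between the disorder and the non-uniform order phases. Our positivity argument relies on the quartic potential and on the double commutator form of $\K$, so it does not cover the higher derivative kinetic terms of \cite{st20,gmt}.

Finally, the angular integral is still not known completely. We have its quadratic part around the semicircle as a power series, its double-trace part and its limit at large eigenvalues. These results, together with (\ref{lower}) and (\ref{main}), are conditions against which any future approximation can be tested.

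\end{document}
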